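\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathtools,enumerate,parskip}
\usepackage[hidelinks]{hyperref}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\pa}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\FL}{\mathcal FL^1}
\newcommand{\I}{\mathcal I}
\allowdisplaybreaks
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rk}[thm]{Remark}

\title{Large deviations principle for the cubic NLS equation at all times}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the probability of a rogue wave for the weakly nonlinear cubic Schr\"odinger equation on the circle with Gaussian initial data. We prove that the Large Deviations Principle (LDP) of Garrido, Grande, Kurianski and Staffilani holds uniformly over all times $t\in\R$, for both signs of the nonlinearity, under the sole assumption that the initial datum is almost surely bounded. This assumption is necessary, and the range of strengths of the nonlinearity is also optimal. We then treat suprema over time intervals and find the most likely profile of a rogue wave.
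\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation and background}

Consider the cubic nonlinear Schr\"odinger (NLS) equation on $\T=\R/2\pi\Z$,
\begin{equation}\label{eq:NLS}
\begin{cases}
i\pa_t u+\Delta u=\mu\,\eps^{\alpha}|u|^2u,\qquad \mu=\pm1,\\
u(0,x)=u_0(x)=\sum_{k\in\Z}c_k\eta_ke^{ikx}.
\end{cases}
\end{equation}
The $\eta_k$ are independent standard complex Gaussians, $c_k\ge0$, and
\[
0<\sigma^2:=\sum_{k\in\Z}c_k^2<\infty .
\]
Almost surely $u_0\in L^2(\T)$, so the solution is global and conserves its $L^2$ norm \cite{Bo}.

Dematteis, Grafke and Vanden-Eijnden \cite{DGV} proposed to study rogue waves as large deviations of such models. The first rigorous result is due to Garrido, Grande, Kurianski and Staffilani \cite{GGKS}. For $\alpha=2$, $c_k=ae^{-b|k|}$ or $ae^{-bk^2}$, and $t\lesssim\eps^{-1}$, they proved that
\begin{equation}\label{eq:LDP}
\lim_{\eps\to0^+}\eps\log\P\left(\norm{u(t)}_{\infty}>z_0\eps^{-1/2}\right)=-\frac{z_0^2}{\sigma^2}.
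\end{equation}
They stated the same for $\alpha>1$ and $t\lesssim\eps^{1-\alpha}$, and asked for the optimal class of coefficients. Liang and Wang \cite{LW} then treated $(c_k)\in\ell^1$. Fan and Ye \cite{FY} treated $c_k=\langle k\rangle^{-1/2-\theta}$, $\theta>0$, with a supremum over time inside the probability. These three arguments reach times of order $\eps^{-1}|\log\eps|$ at most, and \cite{FY} poses the problem of going further.

For related models, the behavior beyond this time scale varies. Berforini D'Aquino and Grande \cite{BG}, building on work on water waves \cite{BGMS}, reached all polynomial times for the KdV equation with smooth data, and they expect their method to do the same for \eqref{eq:NLS}. On the other hand, Xu and Li \cite{XL} showed that for spatially quasi-periodic data the Gaussian rate can already fail at time $C\eps^{1-\alpha}|\log\eps|$. It also fails for the beating NLS equation \cite{Gra}.

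In this paper we show that on the circle there is no restriction on the time, and we determine exactly for which coefficients \eqref{eq:LDP} holds.

\subsection{Statement of results}

\begin{thm}[Large Deviations Principle]\label{thm:main}
Let $\alpha>1$ and $\mu=\pm1$.
\begin{enumerate}[(i)]
\item If $u_0\in L^\infty(\T)$ almost surely, then for every $z_0>0$
\[
\lim_{\eps\to0^+}\ \sup_{t\in\R}\ \left|\eps\log\P\left(\norm{u(t)}_{\infty}>z_0\eps^{-1/2}\right)+\frac{z_0^2}{\sigma^2}\right|=0 .
\]
\item Otherwise, $\inf_{t\in\R}\P(\norm{u(t)}_\infty=\infty)\to1$ as $\eps\to0^+$. In particular \eqref{eq:LDP} fails for every choice of times.
\end{enumerate}
\end{thm}

\begin{rk}
The assumption in (i) is equivalent to the Dudley--Fernique entropy condition on $(c_k)$, see \cite{MP}. It holds if $(c_k)\in\ell^1$, or if $\sum\langle k\rangle^\theta c_k^2<\infty$ for some $\theta>0$. In both cases the stronger condition $\norm{u_0}_*<\infty$ also holds almost surely, where
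\[
\norm{f}_*:=\sup_{s\in\R}\norm{e^{is\Delta}f}_\infty .
\]
\end{rk}

Theorem \ref{thm:main} follows from a comparison between the laws of $u(t)$ and $u_0$, which does not deteriorate as $t$ grows.

\begin{thm}[Coupling]\label{thm:coupling}
There are $C,\nu>0$, depending only on $(c_k)$, with the following property. Let $\kappa=\eps^\alpha$, $t\in\R$ and $0<y\le\kappa^{-1/2}$. Then there are random functions $U$ and $U_0$ on one probability space, distributed as $u(t)$ and $u_0$, such that
\begin{equation}\label{eq:coupling1}
\P(U-U_0\notin\FL)\le Ce^{-\nu/\kappa}.
\end{equation}
Moreover, if $\norm{\cdot}$ is $\norm{\cdot}_\infty$ or $\norm{\cdot}_*$, and $\norm{u_0}<\infty$ almost surely, then
\begin{equation}\label{eq:coupling2}
\P(\norm{U-U_0}>y)\le Ce^{-\nu y/\sqrt\kappa}.
\end{equation}
\end{thm}

Our next result places the supremum over time inside the probability, as in \cite{FY}.

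\begin{thm}\label{thm:intervals}
Let $\alpha>1$, $\mu=\pm1$, $z_0>0$, and let $J_\eps\subset\R$ be nonempty intervals. Then
\begin{equation}\label{eq:intervals}
\lim_{\eps\to0^+}\eps\log\P\Big(\sup_{t\in J_\eps}\norm{u(t)}_{\infty}>z_0\eps^{-1/2}\Big)=-\frac{z_0^2}{\sigma^2}
\end{equation}
in each of the following cases:
\begin{enumerate}[(i)]
\item $\norm{u_0}_*<\infty$ almost surely, and $|J_\eps|\le e^{A/\eps}$ for some constant $A$;
\item $(c_k)\in\ell^1$, and $J_\eps$ is arbitrary, possibly $\R$.
\end{enumerate}
If $(c_k)\notin\ell^1$, then $\sup_{t\in\R}\norm{u(t)}_\infty=\infty$ with probability tending to $1$.
\end{thm}

The coupling also describes the whole wave. Define
\[
\I(f)=\sum_k\frac{|f_k|^2}{c_k^2},\qquad K(x)=\sum_kc_k^2e^{ikx},
\]
with the conventions $0/0=0$ and $a/0=\infty$ for $a>0$. Let $\mathcal M$ be the set of functions $z_0\sigma^{-2}e^{i\phi}K(\cdot-x_0)$ with $\phi,x_0\in\T$.

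\begin{thm}\label{thm:profile}
Under the assumptions of Theorem \ref{thm:main}(i), for any times $t_\eps$ the functions $\eps^{1/2}u(t_\eps)$ satisfy the LDP in $C(\T)$ with speed $\eps^{-1}$ and rate function $\I$. For every $z_0,\delta>0$ there is $\nu>0$ such that, for small $\eps$,
\[
\sup_{t\in\R}\P\left(\operatorname{dist}_{L^\infty}(\eps^{1/2}u(t),\mathcal M)\ge\delta\ \Big|\ \norm{u(t)}_\infty>z_0\eps^{-1/2}\right)\le e^{-\nu/\eps}.
\]
\end{thm}

Finally, the condition $\alpha>1$ cannot be relaxed, even for the coefficients of \cite{GGKS}.

\begin{thm}\label{thm:sharp}
Let $\alpha\le1$, $\mu=\pm1$ and $z_0>0$. Suppose that $c_k\lesssim e^{-\beta|k|}$ for some $\beta>0$, and that at least two $c_k$ are nonzero. Put $V=\sigma^{-4}\sum_{j,k}c_j^2c_k^2(j-k)^2>0$. For small fixed $s>0$ and $t=s\,\eps^{(1-\alpha)/2}$, every limit point of $\eps\log\P(\norm{u(t)}_\infty>z_0\eps^{-1/2})$ as $\eps\to0^+$ has the form
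\[
-\sigma^{-2}\left(z_0+\tfrac12\mu Vz_0^3s^2+O(s^3)\right)^2 .
\]
\end{thm}

\begin{rk}
We do not determine the rate function for $\alpha\le1$ at general times.
\end{rk}

\subsection{Ideas of the proof}

\subsubsection{The deterministic step}
We use integrability to show that a solution with small $L^2$ norm stays close, in the Wiener algebra $\FL$ and for all times, to $\sum_k(u_0)_ke^{ikx-it\omega_k}$. Here $\omega_k=\omega_k(u_0)$ are the exact NLS frequencies. Kappeler, Schaad and Topalov \cite{KST} proved an approximation of this form for the defocusing equation in $H^N$, $N\ge1$. We need it in $L^2$, together with a summable bound on the derivatives of the frequencies.

The existence of Birkhoff coordinates is quoted from \cite{GK}, and the estimates are proved here. The passage to the focusing case by analytic continuation follows the idea of \cite{KLTZ}. The study of the Hamiltonian through the quasimomentum is in the spirit of \cite{Ko}, and majorants for the Birkhoff map appear in \cite{Ma}.

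\subsubsection{The probabilistic step}
If the phase shift $t\omega_k$ depended only on the moduli of the modes, it would preserve the Gaussian law. This is the observation of \cite[Lemma 4.2]{GGKS}. In fact $\omega_k$ contains a remainder $R_k$ that depends on all the phases, and $tR_k$ is unbounded. The works \cite{BGMS,BG} handle such terms by constructing a set of synchronized phases, whose probability decreases with $t$.

We use instead that the leading part of $\omega_k$ depends on the $k$-th modulus. Because of this, a mode of size $A$ can be made to arrive at time $t$ with any prescribed phase by moving it only $O(1/(|t|A))$ at time $0$. This factor $1/|t|$ cancels the growth of $tR_k$. After sorting the modes by size, we can replace the phase shifts by triangular ones, as in the Knothe--Rosenblatt rearrangement. Triangular shifts preserve independent uniform phases exactly.

\subsection{Outline}
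Section \ref{sec:gauss} collects facts about the initial datum. Section \ref{sec:approx} contains the deterministic step. In Section \ref{sec:LDP} we prove Theorems \ref{thm:main}, \ref{thm:coupling}, \ref{thm:intervals} and \ref{thm:profile}. Theorem \ref{thm:sharp} is proved in Section \ref{sec:sharp}.

\subsection{Notation}
We identify $f$ with its Fourier coefficients $f_k$, and write $\norm f_2^2=\sum|f_k|^2$ and $\norm f_{\FL}=\sum|f_k|$. Thus
\[
\norm f_2\le\norm f_\infty\le\norm f_*\le\norm f_{\FL},
\]
where infinite values are allowed. For sequences, $\norm{\cdot}_{\ell^p}$ has its usual meaning. We write $\langle f\rangle_\T$ for the mean of $f$ and $\Pi_N$ for the projection onto the modes $|k|>N$. We set $\langle k\rangle=1+|k|$, $w_k=\langle k\rangle^{-1}$ and $W_k=w_k^2$. The relation $A\lesssim B$ means $A\le CB$, with $C$ independent of $\eps$, $t$ and the frequency indices.

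\section{Large Deviations Principle for the initial datum}\label{sec:gauss}

We use three standard facts.

\begin{enumerate}[(G1)]
\item For each of the norms $\norm\cdot_\infty$, $\norm\cdot_*$ and $\norm\cdot_{\FL}$, either $\norm{u_0}=\infty$ almost surely, or the series defining $u_0$ converges almost surely in that norm. For the first two norms this is Billard's theorem on $\T$ and on $\T^2$ \cite{MP}.
\item Suppose the series converges almost surely in a separable Banach space $B\hookrightarrow L^2$. Then $\E\exp(\nu\norm{u_0}_B^2)<\infty$ for some $\nu>0$ \cite{LT}. Moreover, $\eps^{1/2}u_0$ satisfies the LDP in $B$ with speed $\eps^{-1}$ and rate function $\I$, whose sublevel sets are compact in $B$ \cite[Section 3.4]{DS}.
\item If $\xi_k$ are independent symmetric random vectors, $a_k\in[0,1]$, and $F$ is convex and nondecreasing, then $\E F(\norm{\sum a_k\xi_k})\le\E F(\norm{\sum\xi_k})$ \cite[Theorem 4.4]{LT}.
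\end{enumerate}

By the Cauchy--Schwarz inequality $\norm f_{\FL}\le\sigma\I(f)^{1/2}$, while $K(0)=\sigma^2=\I(K)$. Hence, for each norm in (G1) that is almost surely finite, (G2) gives
\begin{equation}\label{eq:gaussLDP}
\lim_{\eps\to0^+}\eps\log\P(\norm{u_0}>z\eps^{-1/2})=-z^2/\sigma^2,\qquad z>0.
\end{equation}
We also record that, for $z>0$ and $\I(f)<\infty$,
\begin{equation}\label{eq:square}
\I(f-z\sigma^{-2}K)=\I(f)-2z\sigma^{-2}\operatorname{Re}f(0)+z^2\sigma^{-2}.
\end{equation}

\section{An approximation valid for all times}\label{sec:approx}

The function $q=(\kappa/2)^{1/2}u$, with $\kappa=\eps^\alpha$, solves
\begin{equation}\label{eq:q}
i\pa_tq+\Delta q=2\mu|q|^2q .
\end{equation}
This section is devoted to the following deterministic result.

\begin{thm}\label{thm:approx}
There are $\delta_0>0$ and a real analytic map $R=(R_k)$ from $\{\norm q_2<\delta_0\}$ to $\ell^1(\Z;\R)$, with $R(0)=0$, such that the following holds. Put
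\begin{equation}\label{eq:omega}
\omega_k(q)=k^2+4\mu\norm q_2^2-2\mu|q_k|^2+R_k(q).
\end{equation}
\begin{enumerate}[(a)]
\item The solution $q(t)$ of \eqref{eq:q} with initial datum $q$ satisfies
\[
\sup_{t\in\R}\sum_k\big|q_k(t)-e^{-it\omega_k(q)}q_k\big|\lesssim\norm q_2^3 .
\]
\item For every sequence $b\ge0$ with $\norm b_{\ell^2}<\delta_0$ there are $e_k\ge0$ with $\sum e_k\lesssim\norm b_{\ell^2}^3$ such that
\[
\norm{R(q)-R(q')}_{\ell^1}\le\sum_ke_k|q_k-q'_k|\qquad\text{whenever }|q_k|,|q'_k|\le b_k\text{ for all }k.
\]
\end{enumerate}
In particular $\norm{R(q)}_{\ell^1}\lesssim\norm q_2^4$.
\end{thm}

To treat both signs together, we use two independent functions $q=\sum q_ke^{ikx}$ and $r=\sum r_ke^{-ikx}$, and we set
\[
M=\langle qr\rangle_\T,\qquad H=\langle q_xr_x+q^2r^2\rangle_\T.
\]
A function $F(q,r)$ generates the equations $i\dot q_k=\pa_{r_k}F$, $i\dot r_k=-\pa_{q_k}F$. For $F=H$ and $r=\mu\bar q$ this is \eqref{eq:q}. Throughout the section we assume that $|q_k|,|r_k|\le b_k$, where $\delta:=\norm b_{\ell^2}$ is small.

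\subsection{The actions}

Let $D=-i\pa_x$ and $\operatorname{dist}(\lambda,\Z)>1/16$. The operators $(\lambda\mp D)^{-1}$ map $L^2$ to $\FL$, uniformly in $\lambda$. By the contraction principle, the system
\begin{equation}\label{eq:riccati}
(\lambda-D)\gamma=q+r\gamma^2,\qquad(\lambda+D)g=r+2r\gamma g
\end{equation}
has a unique small solution $\gamma=\sum\gamma_ke^{ikx}$, $g=\sum g_ke^{-ikx}$ in $\FL$. It has size $O(\delta)$ and is analytic in $(\lambda,q,r)$. Define
\[
a(\lambda)=\langle r\gamma\rangle_\T=O(\delta^2),\qquad p(\lambda)=\lambda-2a(\lambda).
\]
The vector $\psi=(i\gamma,1)\exp\int_0^x(ir\gamma-i\lambda/2)$ solves the Zakharov--Shabat system
\[
\psi_1'=\tfrac{i\lambda}2\psi_1+q\psi_2,\qquad\psi_2'=r\psi_1-\tfrac{i\lambda}2\psi_2,
\]
and has Floquet multiplier $e^{-i\pi p}$. The trace $\mathsf D(\lambda)$ of the monodromy matrix, which is an entire function, is therefore
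\begin{equation}\label{eq:disc}
\mathsf D(\lambda)=2\cos\pi p(\lambda).
\end{equation}
The actions $I_j$ and their nonlinear parts $J_j$ are defined by
\[
I_j=\frac1{2\pi i}\oint_{|\lambda-j|=1/4}a(\lambda)\,d\lambda=q_jr_j+J_j .
\]

\begin{lem}\label{lem:actions}
There are $E_{jk}\ge0$, depending only on $b$, such that
\[
|\pa_{q_k}J_j|+|\pa_{r_k}J_j|\le E_{jk},\qquad\sum_{j,k}E_{jk}\lesssim\delta^3 .
\]
Consequently $|I_j|\le B_j:=b_j^2+\sum_kE_{jk}b_k$, and $\norm B_{\ell^1}\lesssim\delta^2$.
\end{lem}

\begin{proof}
A variation of the first equation in \eqref{eq:riccati} satisfies $(\lambda-D-2r\gamma)\dot\gamma=\dot q+\gamma^2\dot r$. Pairing this with $g$ gives $\dot a=\langle g\dot q+(\gamma+g\gamma^2)\dot r\rangle_\T$. Thus $\pa_{q_k}J_j$ and $\pa_{r_k}J_j$ are the contour integrals, over $|\lambda-j|=1/4$ and divided by $2\pi i$, of
\begin{equation}\label{eq:grad}
g_k-\frac{r_k}{\lambda-k}\qquad\text{and}\qquad\gamma_k-\frac{q_k}{\lambda-k}+(g\gamma^2)_k .
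\end{equation}

Fix $j$. On the contour we have $|\lambda-j-m|^{-1}\le4w_m$. Consider the majorant system
\[
x_m=4w_mf_m,\qquad f_m=b_{j+m}+T_m,
\]
\[
T_m=\sum_{m_1,m_2}\big(b_{j+m_1+m_2-m}+2b_{j+m+m_1-m_2}\big)x_{m_1}x_{m_2}.
\]
Since $\norm T_{\ell^2}\le3\delta\norm x_{\ell^1}^2$, iteration from $0$ converges to a solution $x\ge0$ with $\norm x_{\ell^1}\lesssim\delta$. Comparing Picard iterates shows that $|\gamma_{j+m}|,|g_{j+m}|\le x_m$. By \eqref{eq:grad} we may therefore take
\[
E_{j,j+m}=C\Big(w_mT_m+\sum_{m_1+m_2-m_3=m}x_{m_1}x_{m_2}x_{m_3}\Big).
\]

To sum these bounds, set
\[
N_j^2=\sum_mw_m^{3/4}f_m^2,\qquad \beta_j^2=(w^{3/4}*b^2)_j .
\]
As $w^{5/4}\in\ell^1$, the Cauchy--Schwarz inequality gives $\norm x_{\ell^1}\lesssim N_j$. Hence $N_j\le\beta_j+3\delta\norm x_{\ell^1}^2\le\beta_j+C\delta^2N_j$, and so $N_j\le2\beta_j$. With $\tilde b=w*b$, another use of the Cauchy--Schwarz inequality gives
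\[
\sum_mw_mT_m=\sum_{m_1,m_2}\big(\tilde b_{j+m_1+m_2}+2\tilde b_{j+m_1-m_2}\big)x_{m_1}x_{m_2}\lesssim N_j^2\,\tilde\beta_j,
\]
where $\tilde\beta^2=w^{5/4}*w^{5/4}*\tilde b^2$. Since $w^{3/4}\in\ell^{3/2}$ and $w\in\ell^{6/5}$, Young's inequality yields $\norm\beta_{\ell^3}\lesssim\delta$ and $\|\tilde\beta\|_{\ell^3}\lesssim\|\tilde b\|_{\ell^3}\lesssim\delta$. We conclude that
\[
\sum_{j,k}E_{jk}\lesssim\sum_j(\beta_j^2\tilde\beta_j+\beta_j^3)\lesssim\delta^3 .
\]
The bound on $I_j$ follows by integrating along the segment from $0$ to $(q,r)$.
\end{proof}

We quote the existence of Birkhoff coordinates in the defocusing case $r=\bar q$.

\begin{thm}[Gr\'ebert--Kappeler \cite{GK}]\label{thm:GK}
There is a real analytic symplectic diffeomorphism $\Omega:q\mapsto(\xi_k)$ from $L^2(\T)$ to $\ell^2(\Z)$, with $\Omega(0)=0$, such that $|\xi_k|^2=I_k(q,\bar q)$ for small $q$. For each integer $N\ge1$ it restricts to a diffeomorphism from $H^N(\T)$ onto $\{\xi:(\langle k\rangle^N\xi_k)\in\ell^2\}$.
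\end{thm}

We have rescaled the period to $2\pi$. The actions in \cite{GK} are a constant multiple of the integrals of $\lambda\mathsf D'(\mathsf D^2-4)^{-1/2}$ around the spectral gaps. By \eqref{eq:disc} these are a constant multiple of $\oint\lambda\,dp=2\oint a\,d\lambda$. The constant is fixed by the quadratic part $|q_k|^2$.

\subsection{The frequencies}

We now express $H$ in terms of the actions. Let $\mathcal A$ be the Banach algebra of Laurent series $\sum\phi_mz^m$ with norm $\sum|\phi_m|4^{-m}$. Let $P_-$ be the projection onto negative powers, and let $\mathcal A_-$ be the subspace of odd series containing only negative powers. For $n\in\mathcal A_-$ and $d\in\Z\setminus\{0\}$, put
\[
\Gamma_dn(z)=\tfrac12\big(n(d+z)-n(d-z)\big).
\]
We have $|n'(\zeta)|\lesssim\norm n|\zeta|^{-2}$ for $|\zeta|\ge1/2$. Hence $\Gamma_dn$ is odd and analytic in $|z|\le1/2$, and $\norm{\Gamma_dn}\lesssim W_d\norm n$. Given $I\in\ell^\infty$, consider the following system for $(n_k)\in\ell^\infty(\mathcal A_-)$:
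\begin{equation}\label{eq:n}
n_k=\frac{2I_k}z-\frac1{2z}P_-\big[n_k^2+2n_kh_k\big],\qquad h_k=\sum_{\ell\ne k}\Gamma_{k-\ell}n_\ell .
\end{equation}

\begin{lem}\label{lem:n}
If $\norm I_{\ell^\infty}$ is small, \eqref{eq:n} has a unique small solution. It satisfies $n_k=0$ whenever $I_k=0$, and it has the form
\[
n_k=2I_kz^{-1}+2I_k^2\big(G_k(I)-1\big)z^{-3}+O(z^{-5}).
\]
The function $Z(I)=\sum_kI_k^2G_k(I)$ is analytic on a small ball of $\ell^1$ and is real for real $I$. Its gradient $\rho=(\pa_jZ)_j$ satisfies $\rho(0)=0$ and
\begin{equation}\label{eq:rho}
\norm{\pa_\ell\rho(I)}_{\ell^1}\lesssim(W*|I|)_\ell .
\end{equation}
\end{lem}

\begin{proof}
Uniqueness holds because the quadratic part of \eqref{eq:n} is bounded. For existence we substitute $n_k=2I_k/z+I_k^2\tau_k$. Since $P_-[h_k/z]=0$, it is enough to solve
\[
\tau_k=-\frac1{2z}P_-\big[(2/z+I_k\tau_k)^2+2\tau_kh_k\big],\qquad h_k=\sum_{\ell\ne k}\Gamma_{k-\ell}\big(2I_\ell/z+I_\ell^2\tau_\ell\big).
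\]
For $I=0$ the solution is $\tau_k=-2z^{-3}$. For $\norm I_{\ell^\infty}<2\delta_1$, with $\delta_1$ small, the right-hand side is a contraction of the unit ball of $\ell^\infty(\mathcal A_-)$ around this point. The fixed point is analytic in $I$ and has real coefficients when $I$ is real. We define $G_k$ so that $2(G_k-1)$ is the coefficient of $z^{-3}$ in $\tau_k$. Then $G_k(0)=0$.

The differences $d_k=\norm{\tau_k(I)-\tau_k(I')}$ satisfy
\[
d\le C\,W*|I-I'|+C\delta_1\,W*d .
\]
Since $d$ is bounded and $W*W\lesssim W$, iterating this inequality gives $d\lesssim W*|I-I'|$. In particular
\[
|G_k|\lesssim(W*|I|)_k,\qquad|\pa_\ell G_k|\lesssim W_{k-\ell}.
\]
For $\norm I_{\ell^\infty}<\delta_1$, Cauchy's estimate in directions of unit $\ell^\infty$ norm then gives
\[
\sum_j|\pa_jG_k|\lesssim1,\qquad\sum_j|\pa_j\pa_\ell G_k|\lesssim W_{k-\ell}.
\]
By the product rule,
\[
\sum_{j,k}\big|\pa_j\pa_\ell(I_k^2G_k)\big|\lesssim|G_\ell|+|I_\ell|+\sum_k\big(|I_k|+|I_k|^2\big)W_{k-\ell}\lesssim(W*|I|)_\ell .\qedhere
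\]
\end{proof}

\begin{prop}\label{prop:H}
Let $r=\bar q$, where $q\in H^1$ has small $L^2$ norm. Then
\begin{equation}\label{eq:H}
M=\sum_kI_k,\qquad H=\sum_kk^2I_k+2\Big(\sum_kI_k\Big)^2-\sum_kI_k^2+Z(I).
\end{equation}
\end{prop}

\begin{proof}
By Theorem \ref{thm:GK} and density, we may assume that $q$ is smooth and that only finitely many $I_k$ are nonzero.

\textbf{Step 1: inverting $p$.} If $\operatorname{dist}(p,\Z)>1/8$, the equation $\lambda=p+2a(\lambda)$ has a unique solution with $|\lambda-p|\le1/32$. We write it as $\lambda(p)=p+f(p)$, where $f$ is analytic and $f=O(\delta^2)$. Let $n_k(z)$ be the part with negative powers in the Laurent series of $f(k+z)$ on $1/8<|z|<7/8$. Then $\norm{n_k}\lesssim\delta^2$. Since $\oint\lambda\,dp=2\oint a\,d\lambda$, the coefficient of $z^{-1}$ in $n_k$ is $2I_k$.

Apply Cauchy's formula, with kernel $(\zeta-p)^{-1}-(\zeta-p')^{-1}$, on the disc $|\zeta|<N+1/2$ with small discs around the integers removed. The outer circle contributes $O(1/N)$, and so
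\begin{equation}\label{eq:ML}
f(p)-f(p')=\sum_\ell\big(n_\ell(p-\ell)-n_\ell(p'-\ell)\big).
\end{equation}

\textbf{Step 2: the $n_k$ solve \eqref{eq:n}.} By \eqref{eq:disc}, on the circle $|\lambda-k|=1/3$ we have
\[
|(-1)^k\mathsf D/2-1|=|\cos\pi(p-k)-1|\le\cosh(1.1)-1<1 .
\]
The same bound holds inside the circle, by the maximum principle. The function $\arccos^2y$ is analytic for $|y-1|<2$. Therefore
\[
Q_k=\pi^{-2}\arccos^2\big((-1)^k\mathsf D/2\big)
\]
extends $(p(\lambda)-k)^2$ analytically to the disc $|\lambda-k|\le1/3$.

By Rouch\'e's theorem, for $|z|<3/10$ the equation $Q_k(\lambda)=z^2$ has exactly two roots in this disc. Their sum and the square of their difference are analytic in $z$. When $|z|>1/8$ the roots are $\lambda(k\pm z)$.

Analyticity of the sum shows that $n_k$ is odd. By \eqref{eq:ML}, half the difference of the roots is then $z+n_k+h_k$, with $h_k$ as in \eqref{eq:n}. Analyticity of its square means that $P_-[(z+n_k+h_k)^2]=0$. Since $P_-[zn_k]=zn_k-2I_k$, this is \eqref{eq:n}.

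\textbf{Step 3: expansion at infinity.} By Lemma \ref{lem:n}, only finitely many $n_k$ are nonzero. The function $f-\sum n_k(\cdot-k)$ extends to a bounded entire function, so it is constant. Hence
\[
f(p)=f(\infty)+\frac{2\sum I_k}p+\frac{2\sum kI_k}{p^2}+\frac{2\big(\sum k^2I_k-\sum I_k^2+Z(I)\big)}{p^3}+O(p^{-4}).
\]
Now let $\lambda\to i\infty$. The function $q/\lambda+Dq/\lambda^2+(D^2q+rq^2)/\lambda^3$ solves the first equation in \eqref{eq:riccati} up to $O(\lambda^{-3})$ in $\FL$. The operator $(\lambda-D)^{-1}$ has norm $O(\lambda^{-1})$ on $\FL$, so this function differs from $\gamma$ by $O(\lambda^{-4})$. With $P=\langle rDq\rangle_\T$ we obtain
\[
a=M/\lambda+P/\lambda^2+H/\lambda^3+O(\lambda^{-4}).
\]
Substituting $\lambda=p+2M/p+O(p^{-2})$ into $f=2a$ gives
\[
f=2M/p+2P/p^2+(2H-4M^2)/p^3+O(p^{-4}).
\]
Comparing the two expansions proves \eqref{eq:H}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:approx}}

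Define
\[
R_k=-2J_k+\rho_k(I),\qquad\omega_k=k^2+4M-2q_kr_k+R_k .
\]
By Proposition \ref{prop:H}, $\omega_k=\pa H/\pa I_k$. Restricting to $r=\mu\bar q$ gives \eqref{eq:omega}.

These functions are real when $r=\bar q$. They are also invariant under $(q,r)\mapsto(sq,r/s)$, because $a$ is. Thus $s\mapsto R_k(sq,s\bar q)$ is even and is real for real $s$. It follows that $R_k(q,-\bar q)=R_k(iq,i\bar q)$ is real as well.

\textbf{Proof of (b).} By Lemma \ref{lem:actions}, \eqref{eq:rho} and the chain rule,
\[
\norm{\pa_{q_k}R}_{\ell^1}+\norm{\pa_{r_k}R}_{\ell^1}\le e_k:=C\Big(\sum_jE_{jk}+(W*B)_k\,b_k+\sum_\ell(W*B)_\ell E_{\ell k}\Big).
\]
Since $\norm B_{\ell^1}\lesssim\delta^2$, we have $\sum e_k\lesssim\delta^3$. Integrating along the segment from $q$ to $q'$ gives (b).

\textbf{Proof of (a).} For $\theta\in[-\pi,\pi]^\Z$, let $\Psi_\theta$ be the time-one map generated by $\sum\theta_jI_j$. The equation for $q_k$ is
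\[
i\dot q_k=\theta_kq_k+\sum_j\theta_j\,\pa_{r_k}J_j,
\]
and the one for $r_k$ is analogous. By Lemma \ref{lem:actions} and Duhamel's formula, $\Psi_\theta$ is defined and analytic on a small ball of $\ell^2\times\ell^2$ independent of $\theta$, and
\begin{equation}\label{eq:Psi}
\norm{\Psi_\theta(q,r)-\mathcal R_\theta(q,r)}_{\ell^1\times\ell^1}\lesssim\delta^3,\qquad\mathcal R_\theta(q,r):=(e^{-i\theta_k}q_k,\ e^{i\theta_k}r_k)_k .
\end{equation}

Let $\Phi_t$ be the flow generated by $H$. For $|t|\le1$ it is defined and analytic on a small ball of $L^2\times L^2$. Indeed, Bourgain's contraction argument \cite{Bo} applies without change to the cubic system for $(q,r)$, and its Picard iterates are polynomials in the data.

The map $(q,\bar q)\mapsto(\xi,\bar\xi)$ extends to an injective analytic map $\Omega=(\xi,\tilde\xi)$ on a small ball of $\ell^2\times\ell^2$. We claim that, on a smaller ball,
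\begin{equation}\label{eq:conj}
\xi_k\tilde\xi_k=I_k,\qquad\Omega\circ\Psi_\theta=\mathcal R_\theta\,\Omega,\qquad\Omega\circ\Phi_t=\mathcal R_{t\omega}\,\Omega\quad(|t|\le1).
\end{equation}
For $r=\bar q$ this follows from Theorem \ref{thm:GK} and Proposition \ref{prop:H}; the last identity holds first for $q\in H^1$ and then by continuity. All the maps involved are analytic, since $(\omega_k-k^2)_k$ is analytic with values in $\ell^\infty$. An analytic map on a ball about the origin that vanishes for $r=\bar q$ vanishes identically, so \eqref{eq:conj} follows.

Now let $r=\mu\bar q$. The solution stays in the ball, because its $L^2$ norm is conserved. By \eqref{eq:conj} the actions are conserved, and hence so are the frequencies. The last identity in \eqref{eq:conj} can therefore be iterated, and it holds for all $t\in\R$. The $\omega_k$ are real, so we can choose $\theta_k\in[-\pi,\pi]$ with $\theta_k\equiv t\omega_k$ modulo $2\pi$. Since $\Omega$ is injective, $\Phi_t(q,r)=\Psi_\theta(q,r)$. Part (a) now follows from \eqref{eq:Psi}. \qed

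\section{Large Deviations Principle for NLS: all times}\label{sec:LDP}

\subsection{Decoupling the phases}

The next lemma removes the remainder $tR_k$ from the phases, provided that each mode is confined to a sufficiently small set.

\begin{lem}\label{lem:decouple}
Let $t\ne0$, and let $(\psi_k)$ be independent and uniform on $\T$. Let $q_k=Q_k(\psi_k)$, where the $Q_k$ are measurable functions with $|Q_k|\le b_k$ and $\norm b_{\ell^2}<\delta_0$. Suppose that $0\le A_k\le b_k$ and
\[
|t|\,A_k\operatorname{diam}Q_k(\T)\le\Lambda\qquad\text{for all }k.
\]
Then there are measurable functions $\psi_k'$ of $(\psi_j)_j$, independent and uniform on $\T$, such that
\[
\sum_kA_k\big|e^{i(\psi_k-tR_k(q))}-e^{i\psi'_k}\big|\lesssim\Lambda\norm b_{\ell^2}^3 .
\]
\end{lem}

\begin{proof}
Since $A_k\to0$, we can list the indices with $A_k>0$ as $k_1,k_2,\dots$, with $A_{k_1}\ge A_{k_2}\ge\cdots$. Ties are broken by a fixed rule. Let $q^{(n)}$ be obtained from $q=q^{(0)}$ by replacing $q_{k_m}$ with the constant $Q_{k_m}(0)$ for all $m\le n$. Define
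\[
\psi'_{k_n}=\psi_{k_n}-tR_{k_n}(q^{(n)}),
\]
and put $\psi'_k=\psi_k$ if $A_k=0$.

The shift applied to $\psi_{k_n}$ does not depend on $\psi_{k_1},\dots,\psi_{k_n}$. So, when all the other phases are fixed, the map $(\psi_{k_m})_{m\le n}\mapsto(\psi'_{k_m})_{m\le n}$ is a triangular translation of $\T^n$, and it preserves Haar measure. This holds for every $n$, so the $\psi'_k$ are independent and uniform.

We telescope, use $A_{k_n}\le A_{k_m}$ for $m\le n$, and apply Theorem \ref{thm:approx}(b):
\begin{align*}
\sum_n|t|A_{k_n}\big|R_{k_n}(q)-R_{k_n}(q^{(n)})\big|
&\le\sum_m|t|A_{k_m}\sum_{n\ge m}\big|R_{k_n}(q^{(m-1)})-R_{k_n}(q^{(m)})\big|\\
&\le\sum_m|t|A_{k_m}\,e_{k_m}\operatorname{diam}Q_{k_m}(\T)\ \le\ \Lambda\sum_ke_k .\qedhere
\end{align*}
\end{proof}

\subsection{Proof of Theorem \ref{thm:coupling}}

We may assume $t\ne0$. Let $q=(\kappa/2)^{1/2}u_0$, and omit from the sums below the indices with $c_k=0$. Write $q_k=\sqrt{S_k}\,e^{i\phi_k}$. The $S_k$ are exponential, the $\phi_k$ are uniform, and all of them are independent. Put
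\[
\psi_k=\phi_k-tk^2+2\mu tS_k,\qquad h=\pi/|t|,\qquad L=(\kappa y^2)^{-1/4}\ge1 .
\]
On the event $\mathcal B=\{\norm q_2<\delta_0/2\}$, Theorem \ref{thm:approx}(a) gives
\begin{equation}\label{eq:start}
e^{4i\mu t\norm q_2^2}q(t)=\sum_k\sqrt{S_k}\,e^{i(\psi_k-tR_k(q))}e^{ikx}+O_{\FL}(\norm q_2^3).
\end{equation}

\textbf{Step 1: confining the modes.} Let $(S_k')$ be an independent copy of $(S_k)$, and set
\[
Y_k=S_k+S_k'-h\lceil S'_k/h\rceil .
\]
Then $Y_k\le S_k<Y_k+h$. Given $S_k+S_k'$, the variable $S_k$ is uniform on $[0,S_k+S_k']$. It follows that, given $Y_k$ and when $Y_k\ge0$, the variable $S_k$ is uniform on $[Y_k,Y_k+h)$.

Call $k$ \emph{large} if $Y_k\ge Lh$, and \emph{small} otherwise. Almost surely only finitely many indices are large. Let $\mathcal G$ be the $\sigma$-algebra generated by all the $Y_k$, by $\phi_k$ for large $k$, and by $S_k$ for small $k$.

Given $\mathcal G$, the $\psi_k$ are independent and uniform on $\T$. For small $k$ this is because $\phi_k$ is uniform. For large $k$ it is because $2\mu tS_k$ is uniform on an interval of length $2\pi$. In both cases $q_k=Q_k(\psi_k)$ for a function $Q_k$ determined by $\mathcal G$. We choose
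\[
\begin{array}{llll}
k\text{ small:}&A_k=\sqrt{S_k},&b_k=\sqrt{S_k},&\operatorname{diam}Q_k(\T)=2\sqrt{S_k};\\[3pt]
k\text{ large:}&A_k=\sqrt{Y_k},&b_k=\sqrt{Y_k+h},&\operatorname{diam}Q_k(\T)\le h/(2\sqrt{Y_k}).
\end{array}
\]
Then $b_k^2\le2S_k$. Since $S_k<(L+1)h$ for small $k$, we have $|t|A_k\operatorname{diam}Q_k(\T)\le4\pi L$ for all $k$.

On the $\mathcal G$-measurable event $\{\norm b_{\ell^2}<\delta_0\}\supset\mathcal B$ we apply Lemma \ref{lem:decouple} conditionally on $\mathcal G$. Outside this event we put $\psi'_k=\psi_k$. The resulting phases $\psi'_k$ are independent and uniform given $\mathcal G$, and on $\mathcal B$
\begin{equation}\label{eq:first}
\sum_kA_k\big|e^{i(\psi_k-tR_k(q))}-e^{i\psi'_k}\big|\lesssim L\norm q_2^3 .
\end{equation}

\textbf{Step 2: the leftover amplitudes.} Let $A''_k=\sqrt{S_k}-A_k$. This vanishes for small $k$. For large $k$,
\begin{equation}\label{eq:leftover}
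0\le A_k''\le h/\sqrt{S_k}\le\sqrt{S_k}/L .
\end{equation}
We now condition on $\mathcal G'=\sigma(S_k,Y_k:k\in\Z)$. The $\psi_k$ are again independent and uniform, and $q_k$ is a function of $\psi_k$ whose range has diameter $2\sqrt{S_k}$. By \eqref{eq:leftover}, Lemma \ref{lem:decouple} applies when $\norm q_2<\delta_0$, with amplitudes $A''_k$, $b_k=\sqrt{S_k}$ and $\Lambda=2\pi$. As before, we obtain phases $\psi''_k$ that are independent and uniform given $\mathcal G'$, and on $\mathcal B$
\begin{equation}\label{eq:second}
\sum_kA''_k\big|e^{i(\psi_k-tR_k(q))}-e^{i\psi''_k}\big|\lesssim\norm q_2^3 .
\end{equation}

\textbf{Step 3: the Gaussian function.} For small $k$ let $\tilde S_k=S_k$. For large $k$ let $\tilde S_k=Y_k+h\upsilon_k$, where the $\upsilon_k$ are new independent variables, uniform on $[0,1]$. Then $(\tilde S_k)$ has the law of $(S_k)$. Given $\mathcal G$ and $(\tilde S_k)$, the $\psi'_k$ are still independent and uniform. Hence
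\[
\tilde q=\sum_k\tilde S_k^{1/2}e^{i\psi'_k}e^{ikx}
\]
has the same law as $q$. By \eqref{eq:start}, \eqref{eq:first} and \eqref{eq:second}, on $\mathcal B$ we have
\begin{equation}\label{eq:decomp}
e^{4i\mu t\norm q_2^2}q(t)=\tilde q-\mathcal E_1+\mathcal E_2+O_{\FL}(L\norm q_2^3),
\end{equation}
where $\mathcal E_1$ and $\mathcal E_2$ are the trigonometric polynomials
\[
\mathcal E_1=\sum_k(\tilde S_k^{1/2}-A_k)e^{i\psi_k'}e^{ikx},\qquad\mathcal E_2=\sum_kA''_ke^{i\psi''_k}e^{ikx}.
\]

Let $\chi$ be uniform on $\T$ and independent of everything else, and define
\[
U=(2/\kappa)^{1/2}e^{i\chi}q(t),\qquad U_0=(2/\kappa)^{1/2}e^{i(\chi-4\mu t\norm q_2^2)}\tilde q .
\]
The laws of $u_0$ and $u(t)$ are invariant under multiplication by a constant phase. The variable $\chi-4\mu t\norm q_2^2$ is uniform and independent of $\tilde q$. So $U$ and $U_0$ have the required laws. By (G2) in $L^2$ we have $\P(\mathcal B^c)\le Ce^{-\nu/\kappa}$, and \eqref{eq:coupling1} follows from \eqref{eq:decomp}.

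\textbf{Step 4: the error.} Suppose now that $\norm{u_0}<\infty$ almost surely. As in \eqref{eq:leftover}, we have $0\le\tilde S_k^{1/2}-A_k\le\tilde S_k^{1/2}/L$. We apply (G3) conditionally, comparing $L\mathcal E_1$ with $\tilde q$ and $L\mathcal E_2$ with $\sum\sqrt{S_k}e^{i\psi_k''}e^{ikx}$. Both of these series have the law of $q$. By (G1) and (G2),
\[
\E\exp\big(2\nu\kappa^{-1}L^2\norm{\mathcal E_m}^2\big)\le\E\exp(\nu\norm{u_0}^2)<\infty,\qquad m=1,2.
\]
Combining this with \eqref{eq:decomp}, and decreasing $\nu$, we obtain
\begin{align*}
\P(\norm{U-U_0}>y)&\le\P(\mathcal B^c)+Ce^{-\nu L^2y^2}+\P\big(CL\kappa\norm{u_0}_2^3>y\big)\\
&\le C\big(e^{-\nu/\kappa}+e^{-\nu L^2y^2}+e^{-\nu(y/(L\kappa))^{2/3}}\big).
\end{align*}
Our choice of $L$ gives $L^2y^2=(y/(L\kappa))^{2/3}=y/\sqrt\kappa\le1/\kappa$. This proves \eqref{eq:coupling2}. \qed

\subsection{Proof of Theorems \ref{thm:main} and \ref{thm:profile}}

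Fix $\delta>0$ and take $y=\delta\eps^{-1/2}$ in Theorem \ref{thm:coupling}. This is allowed for small $\eps$, because $\alpha>1$. The right-hand sides of \eqref{eq:coupling1} and \eqref{eq:coupling2} are then at most
\[
\mathsf r_\eps=C\exp\big(-\nu\delta\eps^{-(1+\alpha)/2}\big).
\]
This quantity does not depend on $t$, and $\eps\log\mathsf r_\eps\to-\infty$.

Suppose that $u_0$ is almost surely bounded. For every $t$,
\begin{align*}
\P\big(\eps^{1/2}\norm{u_0}_\infty>z_0+\delta\big)-\mathsf r_\eps
&\le\P\big(\eps^{1/2}\norm{u(t)}_\infty>z_0\big)\\
&\le\P\big(\eps^{1/2}\norm{u_0}_\infty>z_0-\delta\big)+\mathsf r_\eps .
\end{align*}
Using \eqref{eq:gaussLDP} and letting $\delta\to0$ proves Theorem \ref{thm:main}(i). In the other case $\norm{U_0}_\infty=\infty$ almost surely, by (G1). Theorem \ref{thm:main}(ii) then follows from \eqref{eq:coupling1}.

We turn to Theorem \ref{thm:profile}. Outside an event of probability $2\mathsf r_\eps$, the function $\eps^{1/2}U$ is continuous and lies within distance $\delta$ of $\eps^{1/2}U_0$. For an open set $O\subset C(\T)$, the lower bound follows by applying (G2) to a ball of radius $\delta$ whose double lies in $O$. For a closed set $F$, we apply (G2) to the closed $\delta$-neighborhood of $F$. The infimum of $\I$ over this neighborhood tends to $\inf_F\I$ as $\delta\to0$, because the sublevel sets of $\I$ are compact. This proves the LDP.

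By \eqref{eq:square} and the translation and phase symmetries, the minimizers of $\I$ on $\{\norm f_\infty\ge z_0\}$ are exactly the elements of $\mathcal M$. By compactness, the infimum of $\I$ on the closed set $\{\norm f_\infty\ge z_0,\ \operatorname{dist}(f,\mathcal M)\ge\delta\}$ is strictly larger than $z_0^2/\sigma^2$. The conditional bound now follows from the LDP, applied along arbitrary times $t_\eps$, and Theorem \ref{thm:main}(i). \qed

\subsection{Proof of Theorem \ref{thm:intervals}}

The lower bound in \eqref{eq:intervals} follows from Theorem \ref{thm:main} at a single time. For the upper bound we may restrict to the event $\norm{u_0}_2\le\eps^{-1/2-(\alpha-1)/6}$, since by (G2) the probability of its complement satisfies $\eps\log\P\to-\infty$. On this event $\kappa\norm{u_0}_2^2=o(1)$ and $\kappa\norm{u_0}_2^3=o(\eps^{-1/2})$.

In case (ii), Theorem \ref{thm:approx}(a) gives $\sup_t\norm{u(t)}_\infty\le\norm{u_0}_{\FL}+o(\eps^{-1/2})$, and we conclude by \eqref{eq:gaussLDP}.

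In case (i), cover $J_\eps$ by at most $1+e^{A/\eps}$ intervals $[t_j,t_j+2\pi]$. Apply Theorem \ref{thm:approx}(a) with initial time $t_j$, and use $|\omega_k-k^2-4\mu\norm q_2^2|\le2|q_k|^2+|R_k|$. This shows that, for $0\le s\le2\pi$, the function $u(t_j+s)$ is within $o(\eps^{-1/2})$ in $\FL$ of a constant phase times $e^{is\Delta}u(t_j)$. Applying Theorem \ref{thm:approx}(a) again, from time $0$, to the modes $|k|\le N$, we find
\[
\sup_{t\in J_\eps}\norm{u(t)}_\infty\le\sum_{|k|\le N}c_k|\eta_k|+\max_j\norm{\Pi_Nu(t_j)}_*+o(\eps^{-1/2}).
\]
Fix $\delta\in(0,z_0/3)$. By \eqref{eq:gaussLDP}, the first term exceeds $(z_0-3\delta)\eps^{-1/2}$ with probability at most $\exp(-((z_0-3\delta)^2/\sigma^2-o(1))/\eps)$.

For the second term, let $\sigma_N^2=\sum_{|k|>N}c_k^2$, and note that $\norm{\Pi_Nf}_*\le(2N+2)\norm f_*$. By \eqref{eq:coupling2} and \eqref{eq:gaussLDP},
\[
\limsup_{\eps\to0^+}\ \sup_{t\in\R}\ \eps\log\P\big(\norm{\Pi_Nu(t)}_*>2\delta\eps^{-1/2}\big)\le-\delta^2/\sigma_N^2 .
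\]
Choose $N$ so large that $\delta^2/\sigma_N^2>A+z_0^2/\sigma^2$. A union bound over $j$, followed by $\delta\to0$, proves (i).

Finally, suppose that $(c_k)\notin\ell^1$. We claim that, almost surely on $\{\norm q_2<\delta_0\}$, the frequencies $\omega_k(q)$ with $c_k\ne0$ are rationally independent. Let $F=\sum_{k\in\mathcal K}m_k\omega_k$, where $\mathcal K$ is a nonempty finite set of such indices and the $m_k$ are nonzero integers. In the quadratic part of $F$, the coefficient of $|q_j|^2$, $j\in\mathcal K$, is $2\mu(2\sum_km_k-m_j)$. These coefficients cannot all vanish. So $F(q^*)\ne0$ for some $q^*$ in the ball that is supported in $\mathcal K$.

For every $q$ we have $F(q^*+\Pi_Nq)\ne0$ when $N$ is large. On the event that this holds for a given $N\ge\max_{k\in\mathcal K}|k|$, and for fixed $\Pi_Nq$, the function $F$ is a nonzero real analytic function of the remaining random modes. Its zero set therefore has measure zero. The claim follows from Fubini's theorem and a countable union.

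By Kronecker's theorem, for each $N$ there is a time $t_N$ such that $|e^{-it_N\omega_k}q_k-|q_k||\le N^{-1}$ for $|k|\le N$. Testing $q(t_N)$ against the Fej\'er kernel and using Theorem \ref{thm:approx}(a), we get
\[
\norm{q(t_N)}_\infty\ge\sum_{|k|\le N}\Big(1-\frac{|k|}{N+1}\Big)|q_k|-C .
\]
The right-hand side tends to infinity almost surely. Since $\P(\norm q_2<\delta_0)\to1$, the proof is complete. \qed

\section{Failure of the Gaussian rate for $\alpha\le1$}\label{sec:sharp}

We prove Theorem \ref{thm:sharp} by means of Grenier's modified WKB ansatz \cite{Gre}, in an analytic setting as in \cite{Ge}. Let $X_\varrho$ be the space with norm $\sum e^{\varrho|k|}|f_k|$, and let $X=X_{\beta/2}$. By (G2), $v_0=\eps^{1/2}u_0$ satisfies the LDP in $X$. Fix $R_0$ so that $\{\I\le4z_0^2/\sigma^2\}\subset\{\norm f_X<R_0\}$.

\subsection{Short time expansion}

Let $\hbar=\eps^{(1-\alpha)/2}\le1$. We write $\eps^{1/2}u(\hbar s)=a(s)e^{i\varphi(s)/\hbar}$, with $a$ complex and $\varphi$ real, and we put $\psi=\varphi_x$. Equation \eqref{eq:NLS} holds if $\varphi_s=-\psi^2-\mu|a|^2$, $\varphi(0)=0$, and
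\[
a_s=i\hbar a_{xx}-2\psi a_x-\psi_xa,\qquad\psi_s=-2\psi\psi_x-\mu(|a|^2)_x,\qquad(a,\psi)|_{s=0}=(v_0,0).
\]
Each $X_\varrho$ is an algebra on which $e^{i\hbar s\Delta}$ is an isometry. In the unknowns $(e^{-i\hbar s\Delta}a,\psi)$, the right-hand side is continuous in $s$. On bounded sets it is Lipschitz from $X_\varrho$ to $X_{\varrho'}$, $\varrho'<\varrho$, with constant $C/(\varrho-\varrho')$ independent of $\hbar$. These are the hypotheses of the abstract Cauchy--Kovalevskaya theorem \cite{Ni}. For $\norm{v_0}_X\le R_0$, it provides a solution that is bounded in $X_{\beta/4}$ for $|s|\le s_0$. The bound and $s_0$ do not depend on $\hbar$ or $v_0$.

The equations now give $a=v_0+O(s)$ and $\psi=-\mu s(|v_0|^2)'+O(s^2)$ in $X_{\beta/8}$. Let $f=e^{i\hbar s\Delta}v_0$, which has the same law and the same $X$ norm as $v_0$. Duhamel's formula for $a$ yields
\begin{equation}\label{eq:WKB}
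\eps^{1/2}\norm{u(\hbar s)}_\infty=F_s(f)+O(s^3),
\end{equation}
uniformly in $\eps\le1$ and $\norm f_X\le R_0$, where
\[
F_s(f)=\norm{f+\mu s^2\mathcal N(f)}_\infty,\qquad\mathcal N(f)=(|f|^2)'f'+\tfrac12(|f|^2)''f .
\]

\subsection{Proof of Theorem \ref{thm:sharp}}

We claim that, uniformly for $z\in[z_0/2,2z_0]$,
\begin{equation}\label{eq:max}
\max\{F_s(f):\I(f)\le z^2/\sigma^2\}=z-\tfrac12\mu Vz^3s^2+O(s^3).
\end{equation}
For $f_z=z\sigma^{-2}K$ we have $f_z(0)=z$ and $\mathcal N(f_z)(0)=-Vz^3/2$. This proves the lower bound.

For the upper bound, let $f$ be a maximizer. By symmetry we may assume that the supremum in $F_s(f)$ is attained at $x=0$ and that $f(0)\ge0$. Then $z-O(s^2)\le f(0)\le z$, and \eqref{eq:square} gives $\I(f-f_z)=O(s^2)$. Hence $\norm{f-f_z}_X=O(s)$, and $\mathcal N(f)(0)=-Vz^3/2+O(s)$. This proves \eqref{eq:max}.

Let $C_1$ be the implicit constant in \eqref{eq:WKB}, and put
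\[
z_\pm=z_0+\tfrac12\mu Vz_0^3s^2\pm C_2s^3,
\]
with $C_2$ large and then $s$ small. By \eqref{eq:max}, the closed set $\{F_s\ge z_0-C_1s^3\}\cup\{\norm f_X\ge R_0\}$ does not meet $\{\I\le z_-^2/\sigma^2\}$. Also by \eqref{eq:max}, the open set $\{F_s>z_0+C_1s^3,\ \norm f_X<R_0\}$ meets $\{\I\le z_+^2/\sigma^2\}$.

By \eqref{eq:WKB}, the event $\{\norm{u(\hbar s)}_\infty>z_0\eps^{-1/2}\}$ implies that $f$ lies in the first set, and it occurs whenever $f$ lies in the second. The LDP in $X$ therefore places every limit point in $[-z_+^2/\sigma^2,\,-z_-^2/\sigma^2]$. \qed

\end{document}
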